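\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\Mext}{\mathcal{M}ext}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
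\newcommand{\Dgr}{\mathcal{D}^{\mathrm{gr}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pic}{\mathcal{P}}
\newcommand{\qic}{\mathcal{Q}}
\newcommand{\gic}{\mathcal{G}}
\newcommand{\lic}{\mathcal{L}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title[Multiextensions and higher Picard stacks]{Multiextensions of higher Picard stacks\\ and their homological classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a site $\bS$. We define multiextensions of Picard $\bS$-stacks $(\pic_1,\dots,\pic_r)$ by a Picard $\bS$-stack $\gic$, in every categorical dimension and without assuming strict commutativity. We prove that they are classified by the groups $\Ext^k([\pic_1]\otimes\dots\otimes[\pic_r],[\gic])$. More generally, under a surjectivity hypothesis that cannot be dropped, stacks with $r$ compatible partial group laws are equivalent to cocommutative coalgebras graded by the subsets of $\{1,\dots,r\}$. For strictly commutative $1$-stacks we give an explicit list of axioms and show that each of them is needed. For biextensions the list has twelve items, four of which are absent from Bertolin's definition.
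\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a site $\bS$. For abelian sheaves $P,Q,G$ on $\bS$, Grothendieck identified the automorphisms and the isomorphism classes of biextensions of $(P,Q)$ by $G$ with the groups $\Ext^0$ and $\Ext^1$ of the pair $(P\Lot Q,G)$ (\cite{SGA7} 3.6.5). Bertolin (\cite{Be} Theorem 0.1) carried this over to strictly commutative Picard stacks, in the form
\begin{equation}\label{old}
\mathcal{B}iext^k(\pic,\qic;\gic)\cong \Ext^k([\pic]\Lot[\qic],[\gic])\qquad (k=-1,0,1),
\end{equation}
where $[\pic]$ is the two-term complex attached to $\pic$. Bertolin and Tatar \cite{BT} described extensions of strictly commutative Picard $2$-stacks by torsors, and they state the analogue of (\ref{old}) for such $2$-stacks in their introduction. We prove (\ref{old}) in all dimensions at once, for any number of variables, and without strict commutativity. We then remove the hypothesis that the base is a product.

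From now on stacks may have any categorical dimension $n\le\infty$. A Picard stack $\pic$ corresponds to a sheaf of connective spectra $[\pic]$, and a strictly commutative one to a complex $[\pic]$ in degrees $\le 0$. An \emph{$r$-fold Picard stack} is a stack with $r$ partial commutative group laws, coherently compatible with each other. A \emph{multiextension} of $(\pic_1,\dots,\pic_r)$ by $\gic$ is an $r$-fold Picard stack covering $\pic_1\times\dots\times\pic_r$ which is an extension by $\gic$ for each of its laws. The precise definitions are in Section 2. Multiextensions form an $\infty$-groupoid $\Mext(\pic_1,\dots,\pic_r;\gic)$, and we put $\Mext^k=\pi_{1-k}\Mext$ for $k\le1$. Thus $\Mext^1$ is the group of equivalence classes of multiextensions, $\Mext^0$ is the group of isomorphism classes of self-equivalences of any one of them, and so on.

\begin{thm}\label{main}
Let $r\ge1$, let $\pic_1,\dots,\pic_r,\gic$ be Picard stacks of any dimension, and let $k\le 1$.

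(a) If the stacks and the partial laws are strictly commutative, then
\[\Mext^k(\pic_1,\dots,\pic_r;\gic)\cong\Hom_{\cD(\bS)}\big([\pic_1]\Lot\dots\Lot[\pic_r],[\gic][k]\big).\]

(b) If strictness is required neither of the stacks nor of the partial laws, the same formula holds with sheaves of spectra and their smash product in place of $\cD(\bS)$ and $\Lot$.

(c) More generally, let $\pic_i$ and the $i$-th law be linear over a connective commutative ring spectrum $\Lambda_i$, and let $\gic$ be linear over the smash product $\Lambda$ of the $\Lambda_i$. There is an equivalence of $\infty$-groupoids
\[\Mext(\pic_1,\dots,\pic_r;\gic)\simeq\Map_\Lambda\big([\pic_1]\otimes\dots\otimes[\pic_r],[\gic][1]\big),\]
compatible with sums and with localization on $\bS$.
\end{thm}

Replacing $\gic$ by its delooping $B^{k-1}\gic$ gives a geometrical meaning to $\Ext^k$ for $k>1$ as well. Statements (a) and (b) really differ, and Corollary \ref{primes} determines the primes responsible for the difference.

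An arbitrary $r$-fold Picard stack has a \emph{core} $\gic_I$ for each non-empty $I\subset\{1,\dots,r\}$. For a multiextension with $r\ge 2$, the cores are the $\pic_i$, the stack $\gic$, and zero when $1<|I|<r$. We call an $r$-fold Picard stack \emph{full} if each of its faces maps onto the limit of the smaller faces. For $r=2$ this says that the total stack covers $\pic_1\times\pic_2$.

\begin{thm}\label{coalg}
The $\infty$-category of full $r$-fold Picard stacks is equivalent to the $\infty$-category of reduced cocommutative coalgebras, graded by the subsets of $\{1,\dots,r\}$, whose primitives are connective. The core $\gic_I$ corresponds to the primitives of weight $I$. Without fullness the functor giving this equivalence is not fully faithful.
\end{thm}

For $r=2$ such a coalgebra is a triangle $[\gic]\to C\to[\pic_1]\otimes[\pic_2]$, which brings us back to Theorem \ref{main}. For $r=3$ a Jacobi identity appears (Example \ref{jacobi}). Our last theorem returns to the classical language of torsors, constraints and axioms.

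\begin{thm}\label{explicit}
Consider the strictly commutative case, with $\gic$ an $n$-stack and $n<\infty$.

(a) Multiextensions are described by finitely many data on products of the $\pic_i$, subject to finitely many axioms.

(b) For $n=1$ one can take the data of Definition \ref{presented}, with its $4r+2r(r-1)+\binom r3$ axioms.

(c) If any one of these axioms is omitted, the formula of Theorem \ref{main} (a) fails for $k=1$, already on the punctual site.
\end{thm}

For $r=2$, eight of the twelve axioms say that each law defines an extension. The other four relate the interchange isomorphism to the associativity and commutativity constraints. They do not appear in the arXiv version of \cite{Be}, and (\ref{old}) has to be read with them added (Remark \ref{source}). So read, (\ref{old}) is the case $n=1$, $r=2$ of Theorem \ref{main} (a). We write out the axioms only for strictly commutative $1$-stacks. For larger $n$, part (a) uses Deligne's resolution, for which we do not give formulas.

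Multiextensions of ordinary sheaves go back to \cite{SGA7} and were developed by Breen \cite{Br99}. Aldrovandi \cite{Al} used them to represent multi-additive functors of braided $1$-stacks. Lurie \cite{Ell} encodes strict commutativity by functors on lattices, as we do, and takes maps out of a smash product as the definition of a biextension. Here such maps are shown to classify objects defined by partial group laws. The language of faces and cores comes from multiple vector bundles \cite{GR,HJ}. In the smooth category these always decompose, and their multigraded function algebras are the model for our coalgebras. Theorem \ref{torsor} is an analogue of Goodwillie's delooping of homogeneous functors \cite{Go}, and Theorem \ref{coalg} is in the spirit of the classification of Taylor towers by Arone and Ching \cite{AC}. The proof of Lemma \ref{leibniz} uses the adjunction behind Pirashvili's vanishing lemma \cite{Pi}. Section 7 follows the method of \cite{SGA7} and \cite{Be}, which is to tensor partial resolutions.

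Sections 1 and 2 contain the definitions. Section 3 shows that an extension of $r$-fold Picard stacks is automatically a torsor. In Section 4 we attach a graded coalgebra to an $r$-fold Picard stack. Theorems \ref{main} and \ref{coalg} are proved in Sections 5 and 6, and Theorem \ref{explicit} in Sections 7 and 8.

\section*{Notation}

We write $\cX$ for the $\infty$-topos of hypercomplete sheaves of $\infty$-groupoids on $\bS$. Its objects are called stacks, and the $n$-truncated ones $n$-stacks. The final object is $*$, and epimorphism means effective epimorphism. Sheaves of spectra form the $\infty$-category $\Sp(\cX)$, with smash product $\otimes$ and unit $\Sph$. Such a sheaf is $m$-connective if its homotopy sheaves vanish in degrees $<m$, and connective if $m=0$. For a commutative (that is, $E_\infty$) ring spectrum $A$, let $\cD(\bS,A)$ be the $\infty$-category of $A$-modules in $\Sp(\cX)$. Then $\cD(\bS,\ZZ)$ is the derived category $\cD(\bS)$ (\cite{SAG} \S2.1.2), and $\Lot$ is the tensor product over $\ZZ$.

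We fix $R=\{1,\dots,r\}$ and connective commutative ring spectra $\Lambda_1,\dots,\Lambda_r$. For $I\subset R$ put $\Lambda_I=\bigotimes_{i\in I}\Lambda_i$, and put $\Lambda=\Lambda_R$. The \textbf{strict case} is $\Lambda_i=\ZZ$ for all $i$, and the \textbf{non-strict case} is $\Lambda_i=\Sph$ for all $i$.

Let $T_i$ be the $\infty$-category of finitely generated free $\Lambda_i$-modules. Put $T_I=\prod_{i\in I}T_i$ and $T=T_R$. In the $\infty$-topos $\cX^T=\Fun(T,\cX)$, limits, colimits and epimorphisms are determined objectwise. For $a\in T$, let $a_I$ be obtained by replacing $a_i$ by $0$ for $i\notin I$. For a functor $E$ on $T$ put $E_I(a)=E(a_I)$ and $E^{(j)}=E_{R\setminus\{j\}}$. Since $0$ is a zero object, there are a \textbf{projection} $E\to E^{(j)}$ and a \textbf{zero section} $E^{(j)}\to E$.

\section{The $\infty$-category of Picard stacks}

\begin{defn}
A \textbf{$\Lambda_i$-linear Picard stack} in an $\infty$-topos $\cY$ is a functor $\pic:T_i\to\cY$ which preserves finite products.
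\end{defn}

The underlying object is $\pic(\Lambda_i)$. The sum $\Lambda_i^2\to\Lambda_i$ gives the group law, and functoriality gives all the constraints. We use the following standard dictionary (\cite{HA} \S7.1.4, \cite{SAG} \S1.3.5).

\begin{prop}\label{dict}
The functor $N\mapsto\big(a\mapsto\Omega^\infty(a\otimes_{\Lambda_i}N)\big)$ is an equivalence from connective $\Lambda_i$-modules in $\Sp(\cY)$ to $\Lambda_i$-linear Picard stacks in $\cY$. It commutes with pull-back to slices of $\cY$. Epimorphisms correspond to morphisms of modules with connective fibre.
\end{prop}

For $\Lambda_i=\ZZ$, the $1$-truncated objects are Deligne's strictly commutative Picard stacks (\cite{SGA4} \S1.4). For $\Lambda_i=\Sph$ they are the Picard stacks in which the symmetry of $x+x$ need not be the identity.

For $I\subset R$ and $N\in\cD(\bS,\Lambda_I)$, define functors on $T$ by
\[\rho_I(N)(a)=\Big(\bigotimes_{i\in I}a_i\Big)\otimes_{\Lambda_I}N,\qquad \st(N)=\Omega^\infty\rho_I(N).\]
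Let $I\neq\emptyset$ and apply Proposition \ref{dict} to one variable after another. This identifies the connective $\Lambda_I$-modules, via $\st$, with the full subcategory of $\cX^T$ of functors which depend only on the $a_i$ with $i\in I$ and preserve finite products in each of them. We call these functors \textbf{$\Lambda_I$-linear Picard stacks}. We write $[\gic]$ for the module of $\gic$, and $B\gic=\st([\gic][1])$ for its delooping. In the same way, $\rho_I$ is fully faithful on all of $\cD(\bS,\Lambda_I)$.

In the strict case, a strictly commutative Picard stack $\gic$ is regarded as $\Lambda$-linear through the multiplication $\Lambda\to\ZZ$. Its value on $(\ZZ^{m_1},\dots,\ZZ^{m_r})$ is $\gic^{m_1\cdots m_r}$.

\section{The $\infty$-groupoid of multiextensions}

\begin{defn}
An \textbf{$r$-fold Picard stack} is an object $E$ of $\cX^T$ with $E(0)=*$ such that, for each $j\in R$, the natural map
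\begin{equation}\label{segal}
E(\dots,a_j\oplus a_j',\dots)\longrightarrow E(\dots,a_j,\dots)\times_{E(\dots,0,\dots)}E(\dots,a_j',\dots)
\end{equation}
is always an equivalence. Morphisms are those of $\cX^T$.
\end{defn}

Condition (\ref{segal}) says that, in the variable $a_j$, the functor $E$ is a $\Lambda_j$-linear Picard stack over $E^{(j)}$. So the total stack $E(\Lambda_1,\dots,\Lambda_r)$ carries $r$ partial group laws. Their compatibility is the fact that $E$ is a functor on the product $T$.

The $r$-fold Picard stacks are closed under limits, and each of them has a unique base point $*\to E$. Every $\Lambda_I$-linear Picard stack is an example. So is the product $\pic_1\times\dots\times\pic_r$, where $\pic_i$ is $\Lambda_i$-linear and is a functor of $a_i$.

Call a morphism $E\to M$ of $r$-fold Picard stacks \textbf{thin} if $E^{(j)}\to M^{(j)}$ is an equivalence for all $j$. Thin morphisms are stable under base change along morphisms of $r$-fold Picard stacks. By (\ref{segal}), the fibre of a thin morphism over the base point is a $\Lambda$-linear Picard stack.

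\begin{defn}\label{def:ext}
Let $M$ be an $r$-fold Picard stack and $\gic$ a $\Lambda$-linear Picard stack. An \textbf{extension} of $M$ by $\gic$ consists of
\begin{itemize}
\item a thin epimorphism $E\to M$ of $r$-fold Picard stacks,
\item an equivalence between $\gic$ and its fibre over the base point.
\end{itemize}
Extensions and their equivalences form an $\infty$-groupoid $\cExt(M,\gic)$. A \textbf{multiextension} of $(\pic_1,\dots,\pic_r)$ by $\gic$ is an object of
\[\Mext(\pic_1,\dots,\pic_r;\gic)=\cExt(\pic_1\times\dots\times\pic_r,\gic).\]
\end{defn}

For $r=1$ this is an extension of Picard stacks. For $r=2$ the total stack covers $\pic_1\times\pic_2$, and is a Picard stack over each $\pic_i$. We have not asked for an action of $\gic$, because Theorem \ref{torsor} will supply one.

\begin{defn}
Let $E$ be an $r$-fold Picard stack and let $\emptyset\ne I\subset R$. The \textbf{boundary} of the face $E_I$ is $\partial_IE=\lim_{J\subsetneq I}E_J$, the limit being taken along the projections. The \textbf{core} of weight $I$ is the fibre $\gic_I$ of $E_I\to\partial_IE$ over the base point. We say that $E$ is \textbf{full} if all the maps $E_I\to\partial_IE$ are epimorphisms.
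\end{defn}

If $a_j=0$ for some $j\in I$, the cube $J\mapsto E(a_J)$, $J\subset I$, is constant in the direction $j$ and hence cartesian. Thus $E_I\to\partial_IE$ is thin with respect to the variables in $I$, and $\gic_I$ is a $\Lambda_I$-linear Picard stack. If $E$ is full, $E_I$ is an extension of $\partial_IE$ by $\gic_I$ in these variables.

\section{Extensions are torsors}

The map $*\to B\gic$ is an extension of $B\gic$ by $\gic$. Its pull-back along any $c:M\to B\gic$ is an extension of $M$ by $\gic$. Maps to $B\gic$ classify $\gic$-torsors in $\cX^T$ \cite{NSS}.

\begin{thm}\label{torsor}
For every $r$-fold Picard stack $M$, pull-back is an equivalence
\[\Map_{\cX^T}(M,B\gic)\longrightarrow\cExt(M,\gic).\]
\end{thm}

We define the \textbf{sum} of extensions by the group law of $B\gic$, that is, by the contracted product of torsors.

For an $r$-fold Picard stack $N$, let $\cR(N)$ be the $\infty$-category of thin morphisms $Z\to N$ equipped with a section. Thus $\cR(*)$ is the $\infty$-category of $\Lambda$-linear Picard stacks.

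\begin{lem}\label{retract}
Base change along $N\to*$ and along $*\to N$ gives inverse equivalences between $\cR(*)$ and $\cR(N)$.
\end{lem}

\begin{proof}
Fix $j$ and put $Y=N^{(j)}$. Let $\cA_j(Y)$ be the full subcategory of $\cX^T_{/Y}$ of those $Z\to Y$ which satisfy (\ref{segal}) for this $j$ and induce an equivalence $Z^{(j)}\to Y$. As $Y$ does not depend on $a_j$, we have $\cX^T_{/Y}=\Fun(T_j,\cY)$ with $\cY=\Fun(T_{R\setminus\{j\}},\cX)_{/Y}$. So $\cA_j(Y)$ is the $\infty$-category of $\Lambda_j$-linear Picard stacks in $\cY$. By Proposition \ref{dict} it is an $\infty$-category of connective modules. Its zero object is $Y$, and it contains $N$.

For connective modules, $K\mapsto N\oplus K$ is an equivalence onto the $\infty$-category of morphisms $Z\to N$ with a section, and its inverse takes the fibre. In terms of $\cX^T$, these two functors are base change along the projection $N\to Y$ and along the zero section $Y\to N$. Both maps are morphisms of $r$-fold Picard stacks, so the two functors respect the full subcategories $\cR(Y)$ and $\cR(N)$. Hence $\cR(N)\simeq\cR(N^{(j)})$. Applying this for $j=1,\dots,r$ in turn leads to $N_\emptyset=*$.
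\end{proof}

\begin{proof}[Proof of Theorem \ref{torsor}]
Put $Y=M^{(1)}$ and $\cA=\cA_1(Y)$. Every extension $E\to M$ is an epimorphism in $\cA$. By Proposition \ref{dict}, epimorphisms $E\to M$ in $\cA$ are equivalent to pairs $(K,c)$ with $K\in\cA$ and $c:M\to K[1]$ a morphism of $\cA$. Here $K=E\times_MY$ is the kernel and $E$ is the fibre of $c$.

We claim that $E\to M$ is a thin morphism of $r$-fold Picard stacks if and only if $K$, with its zero section, lies in $\cR(Y)$. The condition is necessary because $K\to Y$ is a base change of $E\to M$. Conversely, if $K\in\cR(Y)$, Lemma \ref{retract} gives $K\simeq Y\times\gic'$ for a $\Lambda$-linear Picard stack $\gic'$. Then $K[1]\simeq Y\times B\gic'$, and $E\to M$ is a base change of the thin morphism $*\to B\gic'$.

The maps $E\to M$ and $K\to Y$ have the same fibre over the base point. By Lemma \ref{retract}, the objects $K\in\cR(Y)$ with an identification of this fibre with $\gic$ form a contractible $\infty$-groupoid, which contains $Y\times\gic$. Only $c$ remains to be chosen. Since $\cA$ is a full subcategory of $\cX^T_{/Y}$, we obtain
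\[\cExt(M,\gic)\simeq\Map_\cA(M,Y\times B\gic)=\Map_{\cX^T}(M,B\gic),\]
and the extension attached to $c$ is its fibre.
\end{proof}

\section{The graded coalgebra of an $r$-fold Picard stack}

The functor $\rho_I:\cD(\bS,\Lambda_I)\to\Fun(T,\Sp(\cX))$ preserves limits and colimits, so it has a left adjoint $\ell_I$. For any $J\subset R$, extension by zero $T_J\to T$ is both left and right adjoint to the projection $T\to T_J$. The induced functors on diagrams are therefore adjoint on both sides, and this gives:
\begin{enumerate}
\item[(i)] $\ell_IF$ depends only on the restriction of $F$ to $T_I$;
\item[(ii)] $\ell_IF=0$ if this restriction is independent of some $a_j$ with $j\in I$.
\end{enumerate}
For (ii) we use that $\rho_IN$ vanishes when $a_j=0$. It follows that $\ell_I\rho_J=0$ for $I\ne J$, while $\ell_I\rho_I=\mathrm{id}$. Put
\[\Dgr=\prod_{I\subset R}\cD(\bS,\Lambda_I),\]
and call the component $N_I$ of an object $N$ its part of \textbf{weight} $I$. We have shown that $\rho=\bigoplus_I\rho_I:\Dgr\to\Fun(T,\Sp(\cX))$ is fully faithful, with left adjoint $\lambda=(\ell_I)_I$.

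\begin{lem}\label{leibniz}
For the objectwise smash product there is a natural equivalence
\[\ell_I(F\otimes F')\simeq\bigoplus_{I=J\sqcup K}\ell_JF\otimes\ell_KF'.\]
\end{lem}

\begin{proof}
By (i) we may assume $I=R$. Write $\boxtimes$ for the external smash product. First let $R=J\sqcup K$, and let $F$ and $F'$ be functors on $T_J$ and $T_K$. The units of adjunction induce a map
\begin{equation}\label{external}
\ell_R(F\boxtimes F')\longrightarrow\ell_JF\otimes\ell_KF'.
\end{equation}
Both sides commute with colimits and shifts in $F$ and in $F'$. So we may take $F=\Sigma^\infty_+(U\times\Map(b,-))$ with $U\in\cX$ and $b\in T_J$, and similarly for $F'$. By Yoneda's lemma $\ell_JF=\Sigma^\infty_+U\otimes\bigotimes_{j\in J}b_j^\vee$. The same formula applies to $F'$ and to $F\boxtimes F'$, so (\ref{external}) is an equivalence.

Now let $F,F'$ be functors on $T$. Then $F\otimes F'$ is the restriction of $F\boxtimes F'$ to the diagonal of $T\times T$. The sum $\oplus:T\times T\to T$ is left adjoint to the diagonal, and hence
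\[\Map(F\otimes F',\rho_RN)=\Map(F\boxtimes F',\rho_RN\circ\oplus).\]
Expanding $\bigotimes_i(a_i\oplus a_i')$ writes $\rho_RN\circ\oplus$ as a sum over the decompositions $R=J\sqcup K$. The summand of index $(J,K)$ is the pull-back of $\rho_RN$ along the projection $T\times T\to T_J\times T_K=T$. As in (i), it contributes the factor $\Map(F|_{T_J}\boxtimes F'|_{T_K},\rho_RN)$. We conclude by (\ref{external}).
\end{proof}

By the lemma, the morphisms inverted by $\lambda$ are stable under $-\otimes F'$. So $\Dgr$ has a symmetric monoidal structure for which $\lambda$ is symmetric monoidal (\cite{HA} 2.2.1.9). Its unit $\one$ is $\Sph$ in weight $\emptyset$, and
\[(N\otimes N')_I=\bigoplus_{I=J\sqcup K}N_J\otimes N'_K.\]
In particular $V\otimes V=0$ if $V$ is concentrated in a single non-empty weight.

A \textbf{coalgebra} will mean a cocommutative coalgebra in $\Dgr$, that is, a commutative algebra in the opposite $\infty$-category. It is \textbf{reduced} if its counit is an equivalence in weight $\emptyset$. The functor
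\[\cC=\lambda\circ\Sigma^\infty_+:\cX^T\longrightarrow\Dgr\]
preserves colimits and is symmetric monoidal for the cartesian product. The diagonal of $M$ therefore makes $\cC(M)$ a coalgebra, which is reduced if $M(0)=*$. By adjunction,
\begin{equation}\label{adj}
\Map_{\cX^T}(M,\st(N))\simeq\Map_{\Lambda_I}(\cC(M)_I,N)\qquad\text{for }N\in\cD(\bS,\Lambda_I).
\end{equation}

\begin{lem}\label{linear}
If $I\ne\emptyset$ and $\gic$ is a $\Lambda_I$-linear Picard stack, then $\cC(\gic)\simeq\one\oplus[\gic]$, with $[\gic]$ in weight $I$.
\end{lem}

\begin{proof}
The functor $\st$ depends only on connective covers and is fully faithful on connective modules. Hence $\Map(\gic,\st(N))=\Map([\gic],N)$ for all $N$, and (\ref{adj}) gives the weight $I$. In weight $\emptyset$ we find $\Sigma^\infty_+\gic(0)=\Sph$. For any other $J$, either $I\not\subset J$ and $\gic_J=*$, or $I\subsetneq J$. In both cases (ii) gives zero.
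\end{proof}

\section{Proof of Theorem 0.1}

Put $M=\pic_1\times\dots\times\pic_r$. By Lemma \ref{linear}, $\cC(M)=\bigotimes_i(\one\oplus[\pic_i])$, with $[\pic_i]$ in weight $\{i\}$. So $\cC(M)_R=[\pic_1]\otimes\dots\otimes[\pic_r]$. Theorem \ref{torsor} and (\ref{adj}) now give
\[\cExt(M,\gic)\simeq\Map_{\cX^T}(M,B\gic)\simeq\Map_\Lambda([\pic_1]\otimes\dots\otimes[\pic_r],[\gic][1]).\]
The multiextension attached to a map $f$ is the fibre of the composite
\[M\longrightarrow\st([\pic_1]\otimes\dots\otimes[\pic_r])\xrightarrow{\st(f)}B\gic,\]
whose first arrow takes the product of sections. This description is compatible with sums and with restriction to objects of $\bS$, which proves (c).

For (b), take $\Lambda_i=\Sph$ and pass to homotopy groups. For (a), take $\Lambda_i=\ZZ$. Then $[\gic]$ is restricted along $\Lambda\to\ZZ$, and
\[\ZZ\otimes_\Lambda([\pic_1]\otimes\dots\otimes[\pic_r])\simeq[\pic_1]\Lot\dots\Lot[\pic_r].\]
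So (a) follows from (c) by extension of scalars. \qed

\medskip
Strictly commutative Picard stacks have both strict and non-strict multiextensions. Restriction along $a\mapsto\ZZ\otimes a$ forgets the strictness.

\begin{cor}\label{primes}
Let $\pic_1,\dots,\pic_r,\gic$ be strictly commutative, with $\gic$ an $n$-stack. If all primes $p\le(n+3)/2$ are invertible on $[\gic]$, the map from strict to non-strict multiextensions is an equivalence. None of these primes can be left out.
\end{cor}

\begin{proof}
By Theorem \ref{main} and extension of scalars, the map is obtained by applying $\Map_\ZZ(-,[\gic][1])$ to the $\Lot$-product of the action maps $\ZZ\otimes[\pic_i]\to[\pic_i]$. As a sheaf of spectra, the fibre of the $i$-th action map is $(\ZZ/\Sph)\otimes[\pic_i]$. By Serre's theorems the homotopy groups of $\ZZ/\Sph$ are finite, and have no $p$-torsion below degree $2p-2$. So after inverting the given primes each of these fibres is $(n+2)$-connective, and so is the fibre $F$ of the product map. As $[\gic][1]$ is $(n+1)$-truncated, $\Map_\ZZ(F,[\gic][1])$ is contractible. This proves the first assertion.

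Let $p\le(n+3)/2$. On the punctual site take $[\pic_i]=\ZZ$ and $[\gic]=(\ZZ/p)[2p-3]$, which is $n$-truncated. The strict group $\Mext^1$ is zero. The non-strict one is $H^{2p-2}(\ZZ^{\otimes r};\ZZ/p)$. It contains the non-zero class given by the Steenrod operation $P^1$, or $Sq^2$ if $p=2$.
\end{proof}

\section{Proof of Theorem 0.2}

We show that full $r$-fold Picard stacks and reduced coalgebras are both built as towers of principal fibrations, and that $\cC$ matches the towers.

\begin{lem}\label{cofree}
Let $V\in\Dgr$ satisfy $V\otimes V=0$.

(1) The cofree coalgebra on $V$ exists, and its underlying object is $\one\oplus V$.

(2) For a coalgebra $C$ and a map $c:C\to V$ in $\Dgr$, the fibre product of coalgebras $C[c]=C\times_{\one\oplus V}\one$ exists. There is a fibre sequence in $\Dgr$, natural in $(C,c)$,
\[C[c]\longrightarrow C\xrightarrow{(\mathrm{id}\otimes c)\circ\Delta}C\otimes V.\]

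(3) If $C$ is reduced and $V$ has a single weight $J\neq\emptyset$, then $C[c]_K=C_K$ for $K\not\supset J$, and $C[c]_J$ is the fibre of $c:C_J\to V$.
\end{lem}

\begin{proof}
In a larger universe, embed $(\Dgr)^{op}$ in its Ind-completion. The embedding is exact, fully faithful and symmetric monoidal, and the target is presentably symmetric monoidal (\cite{HA} \S4.8.1). There the free commutative algebra on $V$ is $\mathrm{Sym}\,V=\one\oplus V$, which proves (1).

Since $V\otimes V=0$, the augmentation ideal of $\mathrm{Sym}\,V$ is the free module $\mathrm{Sym}\,V\otimes V$. A push-out of algebras $A\otimes_{\mathrm{Sym}V}\one$ is therefore the cofibre of $A\otimes V\to A$. If $A$ lies in $(\Dgr)^{op}$, so does this cofibre. This proves (2).

For (3), observe that $(C\otimes V)_K=0$ if $K\not\supset J$. Moreover $C\otimes V\to(\one\oplus V)\otimes V$ is an equivalence in weight $J$. By the naturality in (2), the square defining $C[c]$ is then cartesian in weight $J$.
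\end{proof}

\begin{lem}\label{fibre}
Let $\gic$ be a $\Lambda_J$-linear Picard stack, $J\ne\emptyset$, and let $V$ be $[\gic][1]$ in weight $J$. Then $\cC(B\gic)$ is the cofree coalgebra on $V$. For any map $c:N\to B\gic$ in $\cX^T$, with fibre $E$, the canonical map $\cC(E)\to\cC(N)[c]$ is an equivalence.
\end{lem}

\begin{proof}
The first assertion follows from Lemmas \ref{linear} and \ref{cofree} (1). For the second, let $A(N)$ and $A'(N)$ be the cofibres of $\cC(E)\to\cC(N)$ and of $\cC(N)[c]\to\cC(N)$. We must show that the natural map $A(N)\to A'(N)$ is an equivalence. Lemma \ref{cofree} gives $A'(N)\simeq\cC(N)\otimes V$.

The stack $N$ is the quotient of $E$ by $\gic$, that is, the colimit of the bar construction $E\times\gic^\bullet$. Hence $\cC(N)\simeq\cC(E)\otimes_{\cC(\gic)}\one$. By Lemma \ref{linear} the augmentation ideal of the algebra $\cC(\gic)$ is $V[-1]$. As $V\otimes V=0$, it is the free module $\cC(\gic)\otimes V[-1]$. We get $A(N)\simeq\cC(E)\otimes V$, naturally in $N$ over $B\gic$.

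Let $N'=N\times B\gic$, mapping to $B\gic$ by the projection. The lemma holds for $N'$, because $\cC(N')$ is the product of the coalgebras $\cC(N)$ and $\cC(B\gic)$. The graph of $c$ is a map $N\to N'$ over $B\gic$, and it is enough to see that it induces equivalences on $A$ and on $A'$. On $A$ it induces $\cC(E)\otimes V\to\cC(N)\otimes V$, whose cofibre is $\cC(E)\otimes V\otimes V=0$. On $A'$ it induces a section of the equivalence $\cC(N)\otimes(\one\oplus V)\otimes V\to\cC(N)\otimes V$.
\end{proof}

Number the non-empty subsets of $R$ as $J_1,\dots,J_m$, in such a way that $J_s\subset J_t$ implies $s\le t$. For a reduced coalgebra $C$ and $J\ne\emptyset$, the \textbf{primitives} $\Prim_J(C)$ are the $\Lambda_J$-module which represents the functor $W\mapsto\Map_{\mathrm{coalg}}(\one\oplus W,C)$, with $W$ placed in weight $J$. The next lemma shows that they exist.

\begin{lem}\label{ctower}
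Every reduced coalgebra is the last term of a tower
\[C\tw0=\one,\qquad C\tw s=C\tw{s-1}[c_s],\qquad c_s:C\tw{s-1}\to G_s[1],\]
with $G_s$ of weight $J_s$. For any such tower, $\Prim_{J_t}(C\tw m)\simeq G_t$.
\end{lem}

\begin{proof}
Let $C$ be reduced. Suppose we have a map of coalgebras $u:C\to C\tw{s-1}$ which is an equivalence in the weights $\emptyset,J_1,\dots,J_{s-1}$. For $s=1$ we take the counit. Let $c_s:C\tw{s-1}_{J_s}\to G_s[1]$ be the cofibre of $u_{J_s}$. The null-homotopy of $c_su$ lifts $u$ to $C\tw s$. By Lemma \ref{cofree} (3), the lift is an equivalence in the weights $\emptyset,J_1,\dots,J_s$. For $s=m$ it is an equivalence.

Let $W$ have weight $J_t$. The space $\Map_{\mathrm{coalg}}(\one\oplus W,C\tw s)$ is the fibre of
\[\Map_{\mathrm{coalg}}(\one\oplus W,C\tw{s-1})\longrightarrow\Map_{\Dgr}(\one\oplus W,G_s[1]),\]
and the target is contractible for $s\ne t$. So this space is contractible for $s<t$, and is naturally equivalent to $\Map(W,G_t)$ for $s\ge t$.
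\end{proof}

\begin{lem}\label{etower}
An object of $\cX^T$ is a full $r$-fold Picard stack if and only if it is the last term of a tower
\[E\tw0=*,\qquad E\tw s=\mathrm{fibre}\big(E\tw{s-1}\to B\gic_s\big),\]
with $\gic_s$ a $\Lambda_{J_s}$-linear Picard stack. In that case $\gic_s$ is its core of weight $J_s$.
\end{lem}

\begin{proof}
Let $E$ be full, and let $E\tw s$ be the limit of the $E_J$ for $J\in\{\emptyset,J_1,\dots,J_s\}$. Then $E\tw m=E$, and $E\tw s\to E\tw{s-1}$ is a base change of $E_{J_s}\to\partial_{J_s}E$. By Theorem \ref{torsor}, applied to the variables in $J_s$, this last map is a base change of $*\to B\gic_s$, where $\gic_s$ is the core.

Conversely, the terms of such a tower are $r$-fold Picard stacks. The core of weight $I$ of $B\gic_s$ is $B\gic_s$ if $I=J_s$, and is $*$ otherwise. Cores commute with limits, which gives the last assertion. Finally put $E=E\tw s$ and $N=E\tw{s-1}$. The map $E_I\to N_I\times_{\partial_IN}\partial_IE$ is a base change of the map from $*$ to the core of weight $I$ of $B\gic_s$, so it is an epimorphism. Hence $E$ is full if $N$ is.
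\end{proof}

\begin{proof}[Proof of Theorem \ref{coalg}]
Consider the objects $E$ such that
\[\Map_{\cX^T}(N,E)\longrightarrow\Map_{\mathrm{coalg}}(\cC(N),\cC(E))\]
is an equivalence for every $N\in\cX^T$. They include $*$. They include each $B\gic_s$, by (\ref{adj}) and Lemma \ref{fibre}. By Lemma \ref{fibre} again, they are closed under taking fibres of maps to $B\gic_s$. So by Lemma \ref{etower} they include all full $r$-fold Picard stacks, on which $\cC$ is thus fully faithful.

By Lemma \ref{fibre}, $\cC$ turns a tower as in Lemma \ref{etower} into a tower as in Lemma \ref{ctower}, with $G_s=[\gic_s]$. The primitives of $\cC(E)$ are therefore the modules of the cores, and are connective.

Conversely, let $C$ be reduced with connective primitives. Take its tower and put $\gic_s=\st(G_s)$. If $C\tw{s-1}\simeq\cC(E\tw{s-1})$, then $c_s$ corresponds by (\ref{adj}) to a map $E\tw{s-1}\to B\gic_s$. Its fibre $E\tw s$ satisfies $\cC(E\tw s)\simeq C\tw s$ by Lemma \ref{fibre}. Hence $C\simeq\cC(E\tw m)$, and $E\tw m$ is full.

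It remains to show that fullness is needed. Consider the punctual site, in the strict case with $r=2$. Let $N(a,b)=a\times b$, and let $E\subset N$ consist of the pairs $(x,y)$ with $x\in4a$ or $y\in4b$. Both are $2$-fold Picard stacks, and $N$ is full. By Yoneda's lemma the endomorphisms of $N$ are the pairs $(x,y)\in\ZZ^2$. The pair $(4,1)$ factors through $E$, and $(2,2)$ does not.

The map $\cC(E)\to\cC(N)$ is an equivalence outside the weight $R$. As in Lemma \ref{ctower}, we get $\cC(E)\simeq\cC(N)[c]$ for some $c:\cC(N)_R=\Lambda\to V$. The pair $(x,y)$ acts on $\Lambda$ by $xy\in\pi_0\Lambda=\ZZ$. So $\cC(x,y)$ lifts to $\cC(E)$ if and only if $xy\,c=0$ in $\pi_0V$. This holds for $(4,1)$, and hence for $(2,2)$. The resulting map $\cC(N)\to\cC(E)$ does not come from a map $N\to E$, since $\cC$ is fully faithful on $N$.
\end{proof}

\begin{ex}\label{jacobi}
Let $r=3$, and write $P_i=[\pic_i]$ and $P=P_1\otimes P_2\otimes P_3$. Give three biextensions, with classes $c_{ij}:P_i\otimes P_j\to G_{ij}[1]$, and let $M$ be the fibre product of the three over $\pic_1\times\pic_2\times\pic_3$, each being pulled back to this product. The full $3$-fold Picard stacks with these faces are the extensions of $M$. The object $V=\bigoplus G_{ij}[1]$ satisfies $V\otimes V=0$. By Lemmas \ref{cofree} and \ref{fibre}, $\cC(M)_R$ is the fibre of
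\[(c_{ij}\otimes\mathrm{id}):P\longrightarrow\bigoplus G_{ij}\otimes P_k[1],\qquad\{i,j,k\}=R,\ i<j.\]
With $G=[\gic]$, Theorem \ref{torsor} gives an exact sequence
\[\Ext^1_\Lambda(P,G)\to\pi_0\cExt(M,\gic)\to\bigoplus\Ext^1_\Lambda(G_{ij}\otimes P_k,G)\to\Ext^2_\Lambda(P,G).\]
So a triple of classes $(e_k)$ comes from an extension of $M$ if and only if it satisfies the Jacobi identity $\sum e_k\circ(c_{ij}\otimes\mathrm{id})=0$. Compare Kapranov's identity for Atiyah classes \cite{Ka}.
\end{ex}

\section{Geometrical description by finitely many data}

From now on we are in the strict case, and $\gic$ is a strictly commutative Picard $n$-stack with $n<\infty$. Represent $\pic_i$ by a simplicial abelian sheaf, now denoted by $P_i$. Represent $[\gic]$ by a complex $\mathcal I$ of injective sheaves with $\mathcal I^p=0$ for $p<-n$. For a simplicial sheaf $X$, put $\Gamma(X)=\Hom^\bullet(\ZZ[X],\mathcal I)$. This complex vanishes in degrees $<-n$ and computes the cohomology of $X$ with coefficients in $[\gic]$. We use it as our model for $\gic$-torsors over $X$. Its $1$-cocycles are torsors, their sum is the contracted product $\wedge$, its $0$-cochains are arrows, its $(-1)$-cochains are $2$-arrows, and so on.

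By an \textbf{$n$-resolution} we mean a chain complex $L(A)$ in degrees $\ge 0$, functorial in the abelian group $A$, with the following properties. Each term is a finite sum of functors $\ZZ[A^m]$, there is a natural isomorphism $H_0L(A)=A$, and $H_kL(A)=0$ for $1\le k\le n+1$. Such a complex applies to abelian sheaves and keeps these properties. Applying it levelwise, put
\[\lic=L(P_1)\Lot\dots\Lot L(P_r),\qquad K=\Hom^\bullet(\mathrm{Tot}\,\lic,\mathcal I).\]
The terms of $L(P_i)$ are flat, so $\Lot$ is here the levelwise tensor product over $\ZZ$. Each $\lic_k$ is a finite sum of objects $\ZZ[X]$ with $X=P_1^{m_1}\times\dots\times P_r^{m_r}$.

\begin{prop}\label{finite}
For any $n$-resolution, $\Mext(\pic_1,\dots,\pic_r;\gic)$ is equivalent to the $\infty$-groupoid associated with the complex $\tau_{\le0}(K[1])$.
\end{prop}

\begin{proof}
The cone of $\mathrm{Tot}\,L(P_i)\to[\pic_i]$ is $(n+3)$-connective. By the Eilenberg--Zilber theorem, so is the cone $Z$ of $\mathrm{Tot}\,\lic\to[\pic_1]\Lot\dots\Lot[\pic_r]$. Since $[\gic]$ is $n$-truncated, $\Ext^k(Z,[\gic])=0$ for $k\le2$. Hence the map $\mathrm{R}\Hom([\pic_1]\Lot\dots\Lot[\pic_r],[\gic])\to K$ is an isomorphism on cohomology in degrees $\le1$. Now apply Theorem \ref{main}.
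\end{proof}

An element of $K^1$ has a component in $\Gamma^{1-k}(X)$ for each summand $\ZZ[X]$ of $\lic_k$ with $k\le n+1$. The cocycle condition on $\lic_k$ for $k\le n+1$ prescribes the boundaries of these components. On $\lic_{n+2}$ it is a finite list of axioms, and there is no further condition. By a theorem of Deligne (\cite{Sch}, Appendix to Lecture IV), every abelian group $A$ has a functorial resolution by finite sums of groups $\ZZ[A^m]$. So $n$-resolutions exist for all $n$, and Theorem \ref{explicit} (a) is proved.

For $n=1$ we use the following variant of the complexes of \cite{SGA7} (3.5.2) and \cite{Br69}:
\[L(A):\quad\ZZ[A^4]\oplus\ZZ[A^3]\oplus\ZZ[A^2]\oplus\ZZ[A]\to\ZZ[A^3]\oplus\ZZ[A^2]\to\ZZ[A^2]\to\ZZ[A].\]
The differentials in degrees $1$ and $2$ are
\begin{align*}
d[x|y]&=[x]+[y]-[x+y],\qquad d[x\|y]=[x|y]-[y|x],\\
d[x|y|z]&=[y|z]-[x+y|z]+[x|y+z]-[x|y].
\end{align*}
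The generators of the four summands in degree $3$ are sent to
\begin{gather*}
[y|z|w]-[x+y|z|w]+[x|y+z|w]-[x|y|z+w]+[x|y|z],\\
[x|y|z]-[y|x|z]+[y|z|x]+[x\|y]+[x\|z]-[x\|y+z],\\
[x\|y]+[y\|x],\qquad\qquad [x\|x].
\end{gather*}
Direct substitution gives $d^2=0$.

\begin{lem}\label{exact}
This complex is a $1$-resolution.
\end{lem}

\begin{proof}
Clearly $H_0=A$. It suffices to show that $\Hom(L(A),Q)$ is exact in degrees $1$ and $2$ for $Q=\mathbb Q/\ZZ$. A $1$-cocycle is a symmetric factor set. It defines an extension of abelian groups of $A$ by $Q$, which splits, so it is a coboundary.

Let $(\alpha,\chi)$ be a $2$-cocycle. Take the groupoid with set of objects $A$ and automorphism groups $Q$, with its obvious addition and with constraints $\alpha$ and $-\chi$. The four cocycle equations are the axioms of a strictly commutative Picard category. By \cite{SGA4} \S1.4, this category corresponds to a complex with cohomology groups $A$ and $Q$, and the complex splits because $\Ext^2(A,Q)=0$. So there is an additive equivalence, inducing the identity on $A$ and on $Q$, with the category defined by the zero cocycle. Up to sign, its additivity constraint is a $1$-cochain with coboundary $(\alpha,\chi)$.
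\end{proof}

We now spell out $K$ for this resolution. The following operators act on the variables belonging to $P_i$, the other variables being fixed:
\begin{gather*}
D_if(x,y)=f(x)+f(y)-f(x+y),\qquad S_if(x,y)=f(x,y)-f(y,x),\\
\delta_if(x,y,z)=f(y,z)-f(x+y,z)+f(x,y+z)-f(x,y).
\end{gather*}

\begin{defn}\label{presented}
For $n=1$, a \textbf{presented multiextension} consists of
\begin{itemize}
\item a $\gic$-torsor $\mathcal B$ over $P_1\times\dots\times P_r$;
\item for each $i$, an arrow $m_i:\mathcal B_x\wedge\mathcal B_y\to\mathcal B_{x+y}$, where $x,y\in P_i$;
\item for each $i$, two $2$-arrows $\alpha_i(x,y,z)$ and $\chi_i(x,y)$, the associativity and commutativity constraints of $m_i$;
\item for $i<j$, a $2$-arrow $\beta_{ij}$ between the two composites of $m_i$ and $m_j$ from $\mathcal B_{x,u}\wedge\mathcal B_{y,u}\wedge\mathcal B_{x,v}\wedge\mathcal B_{y,v}$ to $\mathcal B_{x+y,u+v}$, where $x,y\in P_i$ and $u,v\in P_j$.
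\end{itemize}
Directions and signs are fixed by requiring these data to form an element of $K^1$ whose differential vanishes on $\lic_0$, $\lic_1$ and $\lic_2$. Put $\beta_{ji}=-\beta_{ij}$. For each $i$ we impose the axioms
\begin{align*}
&\text{(A1)}&&\alpha_i(y,z,w)-\alpha_i(x+y,z,w)+\alpha_i(x,y+z,w)\\
&&&\qquad-\alpha_i(x,y,z+w)+\alpha_i(x,y,z)=0,\\
&\text{(A2)}&&\alpha_i(x,y,z)-\alpha_i(y,x,z)+\alpha_i(y,z,x)\\
&&&\qquad+\chi_i(x,y)+\chi_i(x,z)-\chi_i(x,y+z)=0,\\
&\text{(A3)}&&\chi_i(x,y)+\chi_i(y,x)=0,\\
&\text{(A4)}&&\chi_i(x,x)=0.
\end{align*}
For each ordered pair $i\ne j$ we impose
\[\text{(B1)}\quad\delta_i\beta_{ij}+D_j\alpha_i=0,\qquad\qquad\text{(B2)}\quad S_i\beta_{ij}+D_j\chi_i=0.\]
For each triple $i<j<k$ we impose
\[\text{(C)}\quad D_i\beta_{jk}+D_j\beta_{ki}+D_k\beta_{ij}=0.\]
The arrows are given by $K^0$. They are arrows of torsors together with $2$-arrows relating them to the $m_i$, compatible with all the $\alpha_i$, $\chi_i$ and $\beta_{ij}$. The $2$-arrows are given by $K^{-1}$.
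\end{defn}

Axioms (A1)--(A4) are the pentagon, the hexagon, the symmetry and the strictness of $m_i$. Axioms (B1) and (B2) say that $\beta_{ij}$ makes $m_j$ an additive functor for the law $m_i$. Axiom (C) compares the ways of interchanging three laws.

\begin{proof}[Proof of Theorem \ref{explicit} (b)]
The summands of $\lic_3$ are of three kinds. They have degree $3$ in one factor, or degrees $2$ and $1$ in two factors, or degree $1$ in three factors. By the Leibniz rule, the cocycle conditions on them are (A1)--(A4), (B1)--(B2) and (C) respectively. So presented multiextensions are exactly the $1$-cocycles of $K$. We conclude by Lemma \ref{exact} and Proposition \ref{finite}.
\end{proof}

\section{Proof of Theorem 0.3 (c)}

On the punctual site take $P_i=\ZZ^2$ and $[\gic]=(\ZZ/2)[1]$. Then
\[\Ext^1([\pic_1]\Lot\dots\Lot[\pic_r],[\gic])=0.\]
With $\mathcal B$ and the $m_i$ trivial, any $2$-cochain of $\Hom(\lic,\ZZ/2)$ gives a family of $2$-arrows $(\alpha_i,\chi_i,\beta_{ij})$. The left-hand sides of the axioms are the components of its coboundary, and they do not change under equivalence. So it suffices to find, for each axiom, a cochain which violates that axiom and no other.

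We begin with one factor. In the formulas below, $x$ stands for the first coordinate of a point of $\ZZ^2$ and $x'$ for the second. All values are taken modulo $2$. Put $\varphi(x)=x(x-1)/2$, so that $\varphi(x+y)=\varphi(x)+\varphi(y)+xy$. Each of the following cochains of $\Hom(L(\ZZ^2),\ZZ/2)$ has a coboundary with exactly one non-zero component.
\[
\begin{array}{c|l|l}
\text{degree}&\text{cochain}&\text{non-zero component of the coboundary}\\\hline
2&\alpha=\varphi(x)+\varphi(z),\ \chi=0&\text{(A1)}:\ xy+zw\\
2&\alpha=0,\ \chi=\varphi(x)+\varphi(y)&\text{(A2)}:\ \varphi(x)+yz\\
2&\alpha=0,\ \chi=(x+1)y&\text{(A3)}:\ x+y\\
2&\alpha=0,\ \chi=xy&\text{(A4)}:\ x\\
1&h_1=x+y&\delta h_1=x+z\\
1&h_2=xy'&Sh_2=xy'+x'y\\
0&\varphi&D\varphi=xy
\end{array}
\]
Moreover $f_0=x$ and $f_1=xy$ are non-zero cocycles, of degrees $0$ and $1$.

Now form tensor products of cochains, with $f_0$ in every factor that is not mentioned.
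\begin{itemize}
\item For one of (A1)--(A4) with index $i$, put the corresponding cochain of degree $2$ in the factor $i$.
\item For (B1) or (B2) with indices $(i,j)$, put $h_1$ or $h_2$ respectively in the factor $i$, and $f_1$ in the factor $j$.
\item For (C) with indices $i<j<k$, put $\varphi$ in the factor $i$, and $f_1$ in the factors $j$ and $k$.
\end{itemize}
Each product has degree $2$, and all its factors but the $i$-th are cocycles. Its coboundary is obtained by replacing the $i$-th factor by its coboundary. It is therefore non-zero, and is supported on the summand of $\lic_3$ belonging to the chosen axiom. \qed

\begin{rem}\label{source}
In the arXiv version of \cite{Be}, Definition 5.1 calls the two extension structures compatible if an isomorphism $\beta$ exists. No condition is put on $\beta$, and the morphisms of Definition 5.2 are not asked to respect it. If $\beta$ is counted as part of the structure, Theorem \ref{explicit} (c) shows that (B1) and (B2) must be added for (\ref{old}) to hold.

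If only the existence of $\beta$ is retained, (\ref{old}) fails as well. On the punctual site take $[\pic]=[\qic]=\ZZ/2$ and $[\gic]=(\ZZ/2)[1]$. The torsor and the arrows $m_i$ can be trivialized. For each value of the other variable, $(\alpha_i,\chi_i)$ is then a $2$-cocycle of $\Hom(L(\ZZ/2),\ZZ/2)$. It is a coboundary, by Lemma \ref{exact} and the universal coefficient theorem. So in this reading every biextension is trivial, whereas
\[\Ext^1(\ZZ/2\Lot\ZZ/2,(\ZZ/2)[1])=\Ext^1(\mathrm{Tor}_1(\ZZ/2,\ZZ/2),\ZZ/2)=\ZZ/2.\]
\end{rem}

\begin{thebibliography}{SGA7}

\bibitem[Al]{Al} E. Aldrovandi, \emph{Biextensions, bimonoidal functors, multilinear functor calculus, and categorical rings}, Theory Appl. Categ. 32 (2017), 889--969.

\bibitem[AC]{AC} G. Arone, M. Ching, \emph{A classification of Taylor towers of functors of spaces and spectra}, Adv. Math. 272 (2015); arXiv:1209.5661.

\bibitem[Be]{Be} C. Bertolin, \emph{Biextensions of Picard stacks and their homological interpretation}, Adv. Math. 233 (2013); arXiv:1103.0723. Numbers refer to the arXiv version.

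\bibitem[BT]{BT} C. Bertolin, A. E. Tatar, \emph{Higher-dimensional study of extensions via torsors}, Ann. Mat. Pura Appl. 197 (2018); arXiv:1401.6685.

\bibitem[Br1]{Br69} L. Breen, \emph{Extensions of abelian sheaves and Eilenberg--MacLane algebras}, Invent. Math. 9 (1969).

\bibitem[Br2]{Br99} L. Breen, \emph{Monoidal categories and multiextensions}, Compositio Math. 117 (1999); arXiv:math/9809104.

\bibitem[Go]{Go} T. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003).

\bibitem[GR]{GR} J. Grabowski, M. Rotkiewicz, \emph{Higher vector bundles and multi-graded symplectic manifolds}, arXiv:math/0702772.

\bibitem[HJ]{HJ} M. Heuer, M. Jotz Lean, \emph{Multiple vector bundles: cores, splittings and decompositions}, arXiv:1809.01484.

\bibitem[Ka]{Ka} M. Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. 115 (1999).

\bibitem[Ell]{Ell} J. Lurie, \emph{Elliptic Cohomology I: Spectral Abelian Varieties}, 2018.

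\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[SAG]{SAG} J. Lurie, \emph{Spectral Algebraic Geometry}, 2018.

\bibitem[NSS]{NSS} T. Nikolaus, U. Schreiber, D. Stevenson, \emph{Principal $\infty$-bundles: general theory}, J. Homotopy Relat. Struct. 10 (2015).

\bibitem[Pi]{Pi} T. Pirashvili, \emph{Higher additivizations}, Trudy Tbiliss. Mat. Inst. Razmadze 91 (1988).

\bibitem[Sch]{Sch} P. Scholze, \emph{Lectures on Condensed Mathematics}, arXiv:2605.03658.

\bibitem[SGA4]{SGA4} P. Deligne, \emph{La formule de dualit\'e globale}, SGA 4, Expos\'e XVIII, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Biextensions de faisceaux de groupes}, SGA 7 I, Expos\'e VII, Lecture Notes in Math. 288, Springer, 1972.

\end{thebibliography}

\end{document}
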